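\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,float}
\usepackage{algorithm,algpseudocode,tcolorbox}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtcolorbox{questionbox}{colback=blue!3!white,colframe=blue!50!black,boxrule=0.5pt,arc=1mm}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\bx}{\boldsymbol x}
\newcommand{\by}{\boldsymbol y}
\newcommand{\bz}{\boldsymbol z}
\newcommand{\Ind}{\mathbf 1}
\newcommand{\CK}{\mathcal C_K}
\newcommand{\cG}{\mathcal G}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\err}{\mathsf{err}}
\newcommand{\Bdry}{\mathsf{Bdry}}
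\newcommand{\Spr}{\mathsf{Spr}}
\newcommand{\herr}{\widehat{\mathsf{err}}}
\newcommand{\hSpr}{\widehat{\mathsf{Spr}}}
\newcommand{\gain}{\mathsf{gain}}
\DeclareMathOperator{\E}{\mathbb E}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\dist}{dist}

\title{Agnostically Learning Adversarially Robust Classifiers:\\ A Short Proof via Multi-Point Noise Sensitivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lange, Marcussen, and Vasilyan recently proved that, under Gaussian marginals, one can learn a classifier with error $\opt_K+\eps$ and $r$-boundary volume $O(Kr)$. Here $\opt_K$ is the best error of a function whose $t$-boundary volume is at most $Kt$ for every $t>0$. Their algorithm takes time $d^{\tilde O(K^2/\eps^2+K^4r^2/\eps^4)}$.

We give a short, self-contained proof of this theorem. The proof also removes the second term of the exponent: the running time is $d^{\tilde O(K^2/\eps^2)}$ at every radius $r$.

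The algorithm runs $L_1$ regression with a penalty on the range of the polynomial over $\poly(1/\eps)$ noisy copies of a random point. It rounds the polynomial using two thresholds and one slab, and then corrects the result by randomized smoothing.
\end{abstract}

\section{Introduction}

\subsection{Background and results}

A classifier is adversarially robust when few inputs can have their label changed by a small perturbation. Write $\gamma$ for the standard Gaussian measure on $\R^d$.

\begin{definition}
The \emph{$r$-boundary volume} of $f:\R^d\to\{0,1\}$ is
\[
\Bdry_r(f)=\Pr_{\bx\sim\gamma}\bigl[\exists z:\ \|z-\bx\|\le r,\ f(z)\ne f(\bx)\bigr].
\]
The class $\CK$ of functions with \emph{boundary profile} $K$ consists of all $f$ with $\Bdry_t(f)\le Kt$ for every $t>0$.
\end{definition}

Polynomial regression learns $\CK$ agnostically in time $d^{\tilde O(K^2/\eps^2)}$ \cite{KKMS08,KOS08,PSW26}, but its hypothesis need not be robust. Lange, Marcussen, and Vasilyan \cite{LMV26} gave a learner whose hypothesis is robust. Their proof lifts the problem to $\R^{d+1}$, imposes a differential inequality with exponentially small slack, and turns it into pointwise certificates through a Harnack inequality. Their exponent grows to $\tilde O(K^2/\eps^4)$ when $Kr$ is a constant.

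\begin{questionbox}
\textbf{Question:} Can a robust classifier be learned by controlling only its response to \emph{random} noise, and with the same exponent as non-robust regression?
\end{questionbox}

The answer is yes.

\begin{theorem}[Theorem~\ref{thm:full}, informal]
Given labeled examples with Gaussian marginal, one can learn a hypothesis with error at most $\opt_K+\eps$ and $r$-boundary volume $O(Kr)$ in time
\[
(d+1)^{O(K^2\log^2(1/\eps)/\eps^2)}\cdot\poly\bigl(1/(Kr)\bigr).
\]
\end{theorem}

\begin{remark}
As in \cite{LMV26}, $\tilde O$ hides logarithms of $K$, $1/\eps$ and $1/(Kr)$. The time above is therefore $d^{\tilde O(K^2/\eps^2)}$, and the theorem contains the main theorem of \cite{LMV26}. When $Kr=O(\eps)$ the two exponents differ only in these logarithms; theirs has one logarithmic factor and ours has two. We do not address their conditional extension to strongly log-concave marginals.
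\end{remark}

\subsection{Key technical insights}

Call a classifier's label at $x$ \emph{isolated} if most noisy copies of $x$ receive the other label. A natural way to gain robustness is to flip the isolated labels. This costs too much error when ``most'' means a constant fraction such as $0.8$. As \cite[Section 1.4]{LMV26} points out, it erases a band of width $r/100$, whose mass may be far above $\eps$. The remedy is to demand a much larger majority.

\begin{questionbox}
\textbf{Key insight:} For \emph{any} classifier, the points whose label is shared by at most an $\eps$ fraction of their noisy copies have mass at most $2\eps$.
\end{questionbox}

The reason is that the noise operator is positive semidefinite. Flipping only these labels is thus always affordable. In exchange, a point is certified robust only if its noisy copies are unanimous up to a $\poly(\eps)$ fraction. So we train the classifier to be constant on a whole \emph{cloud} of $\poly(1/\eps)$ noisy copies of a point. This requirement has an immediate convex relaxation: the maximum of the polynomial over the cloud, minus its minimum, should be small on average.

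\subsection{Applications to concrete function classes}

Table~\ref{tab:classes} combines our theorem with boundary profiles from \cite[Appendix C]{LMV26}. That appendix also derives from \cite{DKPZ21} a statistical query lower bound of $d^{\Omega(K^2/\eps^2)}$ for learning $\CK$, even without robustness. In the parameter range of that bound, our exponent matches it up to logarithms at every radius.

\begin{table}[H]
\centering\small
\begin{tabular}{@{}llll@{}}
\toprule
Function class & Profile & Time in \cite{LMV26} & Time here\\
\midrule
$\CK$ & $K$ & $d^{\tilde O(K^2/\eps^4)}$ & $d^{\tilde O(K^2/\eps^2)}$\\
Intersections of $\ell$ halfspaces & $O(\sqrt{\log \ell})$ & $d^{\tilde O(\log \ell/\eps^4)}$ & $d^{\tilde O(\log \ell/\eps^2)}$\\
Functions of $\ell$ halfspaces or balls & $O(\ell)$ & $d^{\tilde O(\ell^2/\eps^4)}$ & $d^{\tilde O(\ell^2/\eps^2)}$\\
Convex sets & $O(d^{1/4})$ & $d^{\tilde O(\sqrt d/\eps^4)}$ & $d^{\tilde O(\sqrt d/\eps^2)}$\\
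\bottomrule
\end{tabular}
\caption{Running times for robust agnostic learning at a general radius.}
\label{tab:classes}
\end{table}

\subsection{Previous work on efficient robust learning}

To our knowledge, \cite{LMV26} contains the only earlier proof of the theorem. We use none of its lemmas. We do take from it the goal of bounding the average range of a polynomial near a point, and the use of slabs along one coordinate for rounding. Our proof has no counterpart to its auxiliary coordinate, gradient constraint, or consensus-splitting theorem. It also avoids that paper's pseudo-dimension and Mehler-formula estimates, since we need uniform convergence only for Boolean functions.

The closest argument is the robust halfspace learner of Lange and Vasilyan \cite{LV25}, and our three-step outline is theirs. They perform regression under noise sensitivity constraints, round with different thresholds on different slabs, and apply a local corrector whose random seed is fixed by VC theory. We change three things:
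\begin{itemize}[nosep]
\item a single multi-point penalty replaces their noise sensitivity and isolation constraints;
\item the isolation level is $\eps$ rather than a constant, so isolation needs no constraint at all;
\item a direct averaging argument with one slab replaces their use of Carath\'eodory's theorem and random projections.
\end{itemize}
The first two changes let the outline reach all of $\CK$.

\subsection{Related work}

\paragraph{Polynomial regression.}
$L_1$ regression with random thresholds is due to \cite{KKMS08}. Our witness, a truncation of the smoothed target, is that of Pesenti, Slot, and Wiedmer \cite{PSW26}, who adapt a construction of \cite{FKV20}.

\paragraph{Noise sensitivity and surface area.}
Lemma~\ref{lem:profile} is a many-point relative of the bound on noise sensitivity by surface area \cite{Led94,KOS08}. The probability that many noisy copies receive the same label is the quantity studied in non-interactive correlation distillation \cite{MO05,MORSS06}. Smoothing a set and then averaging over thresholds to make its boundary small comes from surface area testing \cite{KNOW14,Nee14}.

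\paragraph{Randomized smoothing.}
Lemma~\ref{lem:margin}(i) is known. It is the Gaussian case of an inequality of Bakry and Ledoux \cite{BL96}, and it is the basis of certified smoothing \cite{CRK19,SYL19}. We recall the Neyman--Pearson proof from \cite{CRK19}.

\subsection{AI methodology}

An AI model (Claude) developed the arguments and wrote this paper. The proofs have not been refereed or formally verified.

\section{Technical overview}

We work at the radius $R=\max\{r,\eps/K\}$ and use two noise scales. Accuracy is handled at scale $\sigma\approx\eps/K$, which sets the degree. Robustness is handled at scale $s\approx R/\sqrt{\log(1/\eps)}$. A shift by $O(R)$ is then only $O(\sqrt{\log(1/\eps)})$ standard deviations, so clouds of $\poly(1/\eps)$ points detect it. In \cite{LMV26}, one scale $\sigma$ plays both roles. A shift by $r$ then costs a factor $e^{O(r^2/\sigma^2)}$, which produces the term $K^4r^2/\eps^4$.

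Section~\ref{sec:poly} shows that a function in $\CK$ is constant on all but an $O(KR)$ fraction of clouds. It then finds an accurate polynomial with the corresponding property on a sample. Section~\ref{sec:round} rounds this polynomial to a Boolean function $g$. Section~\ref{sec:correct} builds from $g$ a $1$-Lipschitz function $v$ that acts as a signed distance to the boundary. The final hypothesis follows $g$ in a narrow window of values of $v$ and is constant on each side of the window.

\section{Preliminaries}

Throughout, $K\ge1$, $0<r\le1/K$, and $\eps,\delta\in(0,1/4)$. If $r>1/K$, the boundary guarantee is vacuous and one can run the algorithm with $r=1/K$. The distribution $\mathcal D$ on $\R^d\times\{0,1\}$ has first marginal $\gamma$. We write $\err(f)=\Pr_{\mathcal D}[f(\bx)\ne\by]$ and $\opt_K=\inf_{f\in\CK}\err(f)$.

All functions are Borel, norms of functions are taken in $L_q(\gamma)$, and bold letters are random variables. The standard normal density and distribution function are $\varphi$ and $\Phi$. As in \cite{LMV26}, time counts exact real-arithmetic operations. Gaussian vectors are obtained by dropping the labels of examples.

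\subsection{Parameters}

Set
\begin{gather*}
R=\max\{r,\eps/K\},\qquad L=\sqrt{2\log(1/\eps)},\qquad s=\frac RL,\qquad \sigma=\frac{\eps}{KL},\\
\kappa=\varphi(8L)=\frac{\eps^{64}}{\sqrt{2\pi}},\qquad m=\Bigl\lceil\frac2\kappa\Bigr\rceil,\qquad
k=\Bigl\lceil\frac2{\sigma^2}\log\frac m\eps\Bigr\rceil,\qquad D=\binom{d+k}{k}.
\end{gather*}
Then $L>1$, $\sigma\le s<1$, $\eps\le KR\le1$, $m\le6\eps^{-64}$, and $k=O(K^2\log^2(1/\eps)/\eps^2)$. We have not optimized constants.

\subsection{The Ornstein--Uhlenbeck operator}

For $\tau\in(0,1)$, let $\rho_\tau=\sqrt{1-\tau^2}$ and $T_\tau F(x)=\E_{\bz\sim\gamma}F(\rho_\tau x+\tau\bz)$. This operator multiplies the degree-$j$ part of the Hermite expansion of $F$ by $\rho_\tau^{\,j}$ \cite[Chapter 11]{OD14}. We write $F^{\le k}$ for the Hermite truncation at degree $k$. A polynomial of degree at most $k$ is represented by its $D$ coefficients in the orthonormal Hermite basis, so $\|p\|_2$ is the length of this vector.

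\subsection{Standard tools}

\begin{fact}[Gaussian concentration {\cite[Theorem 5.6]{BLM13}}]\label{fact:conc}
If $F$ is $\lambda$-Lipschitz and $\bz$ is a standard Gaussian vector, then $\Pr[F(\bz)-\E F(\bz)\ge t]\le e^{-t^2/(2\lambda^2)}$ for all $t>0$.
\end{fact}

\begin{fact}[Subgradient descent {\cite[Theorem 3.2]{Bub15}}]\label{fact:sgd}
If $J:\R^D\to\R$ is convex and $\Lambda$-Lipschitz, then $\lceil\Lambda^2/\eps^2\rceil$ steps of projected subgradient descent minimize $J$ over the unit ball to within $\eps$.
\end{fact}

\begin{fact}[VC inequality {\cite[Theorem 12.5]{DGL96}}]\label{fact:vc}
Suppose a family of events has at most $\Pi$ traces on any $N$ points. Then, except with probability $8\Pi e^{-N\alpha^2/32}$, the frequency of every event in $N$ independent samples is within $\alpha$ of its probability.
\end{fact}

A \emph{slab} is a set $S=\{x:x_1\in I\}$, where $I$ is an interval, possibly empty or unbounded. Let $\cG$ be the class of functions that equal $\Ind[p\ge0]$ on a slab and $\Ind[q\ge0]$ off it, with $p$ and $q$ of degree at most $k$. The functions $\Ind[p\ge0]$ have VC dimension at most $D$ \cite[Chapter 13]{DGL96}. By Sauer's lemma,
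\begin{equation}\label{eq:patterns}
\cG\text{ realizes at most }(n+1)^{2D+2}\text{ patterns on any $n$ points.}
\end{equation}

\section{Approximation by a low-degree polynomial}\label{sec:poly}

\begin{definition}[Clouds and spread]
A \emph{$\tau$-cloud} is a tuple of $m$ points $\bx^{(i)}=\rho_\tau\bx+\tau\bz^{(i)}$, where the \emph{center} $\bx$ and $\bz^{(1)},\dots,\bz^{(m)}$ are independent samples from $\gamma$. The \emph{spread} of $F:\R^d\to\R$ is
\[
\Spr_\tau(F)=\E\Bigl[\max_iF(\bx^{(i)})-\min_iF(\bx^{(i)})\Bigr].
\]
A Boolean function \emph{splits} a cloud if it takes both values on it. Its spread is the probability of this event.
\end{definition}

The range $\max-\min$ is a seminorm on $\R^m$, and each $\bx^{(i)}$ has law $\gamma$. Hence $\Spr_\tau$ is a seminorm, and $\Spr_\tau(F)\le2m\|F\|_1$.

A \emph{sample} consists of $N\ge2/\eps^2$ examples and $N$ $s$-clouds, all independent. Let $\herr(F)$ be the average of $|F(x)-y|$ over its examples, and let $\hSpr(F)$ be the average range of $F$ over its clouds. Put $B=200KR$. Our convex program is
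\begin{equation}\label{eq:program}
\text{minimize}\quad J(p)=\herr(p)+\max\bigl\{0,\ \hSpr(p)/B-1\bigr\}
\quad\text{over}\quad \deg p\le k,\ \ \|p\|_2\le1.
\end{equation}
We first show that it has a good solution, and then that we can find one.

\subsection{The boundary profile bounds the spread}

\begin{lemma}\label{lem:profile}
For all $K'>0$, $f\in\mathcal C_{K'}$, and $\tau\in(0,1)$, we have $\Spr_\tau(f)\le12K'\tau L+\eps$.
\end{lemma}

\begin{proof}
We may assume $f$ is not constant. For $b\in\{0,1\}$ let $\phi_b(x)=\dist(x,f^{-1}(b))$, and put $t=12\tau L$. Fix the center and an index $j\ne1$. The difference $\phi_b(\bx^{(1)})-\phi_b(\bx^{(j)})$ has mean zero and is a $\sqrt2\,\tau$-Lipschitz function of $(\bz^{(1)},\bz^{(j)})$. By Fact~\ref{fact:conc}, it is at least $t$ with probability at most $e^{-36L^2}=\eps^{72}$. So, except with probability $2m\eps^{72}\le\eps$, it is less than $t$ for all $b$ and $j$.

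Suppose this holds and $f$ splits the cloud. Choose $j$ with $f(\bx^{(j)})=b\ne f(\bx^{(1)})$. Then $\phi_b(\bx^{(j)})=0$, so $\phi_b(\bx^{(1)})<t$. Thus $\bx^{(1)}$ lies within distance $t$ of a point with the other label, which has probability $\Bdry_t(f)\le K't$.
\end{proof}

\subsection{The witness}

\begin{lemma}\label{lem:witness}
For $f\in\CK$, the polynomial $p^\star=(T_\sigma f)^{\le k}$ satisfies
\[
\|p^\star\|_2\le1,\qquad\|p^\star-f\|_1\le14\eps,\qquad\Spr_s(p^\star)\le20KR.
\]
\end{lemma}

\begin{proof}
Since $\|f\|_2\le1$, the Hermite expansion gives $\|p^\star\|_2\le1$ and
\begin{equation}\label{eq:tail}
\|p^\star-T_\sigma f\|_1\le\|p^\star-T_\sigma f\|_2\le\rho_\sigma^{\,k}\le e^{-\sigma^2k/2}\le\eps/m.
\end{equation}

As $f$ is Boolean, $\|T_\sigma f-f\|_1$ is the probability that $f$ differs on two $\rho_\sigma$-correlated Gaussians. Two points of a $\tau$-cloud form such a pair when $1-\tau^2=\rho_\sigma$, and this $\tau$ is at most $\sigma$. Lemma~\ref{lem:profile} gives $\|T_\sigma f-f\|_1\le12K\sigma L+\eps=13\eps$. Adding \eqref{eq:tail} proves the second bound.

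Now replace each point $x$ of an $s$-cloud by $\rho_\sigma x+\sigma\bz$, with a fresh $\bz$ for each point. The result is an $s'$-cloud with $\rho_{s'}=\rho_s\rho_\sigma$, so $s'\le\sqrt2\,s$. The range is convex, so Jensen's inequality and Lemma~\ref{lem:profile} give
\[
\Spr_s(T_\sigma f)\le\Spr_{s'}(f)\le17KR+\eps.
\]
By \eqref{eq:tail}, $\Spr_s(p^\star-T_\sigma f)\le2\eps$. The third bound follows because $\eps\le KR$.
\end{proof}

\subsection{Guarantees on the program's output}

\begin{lemma}\label{lem:program}
In time $\poly(D,N,1/\eps)$ we can compute from a sample a polynomial $p$ of degree at most $k$ that satisfies, with probability at least $1/2$,
\[
\herr(p)\le\opt_K+143\eps,\qquad\hSpr(p)\le3B.
\]
\end{lemma}

\begin{proof}
Put $\Lambda=10\sqrt D\,(1+2m/B)$ and run $\lceil\Lambda^2/\eps^2\rceil$ steps of projected subgradient descent on \eqref{eq:program}. This takes the stated time. Fix $f\in\CK$ with $\err(f)\le\opt_K+\eps$, and let $p^\star$ be its witness. Each of the following events has probability at least $0.9$.
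\begin{enumerate}[label=(\alph*),nosep]
\item $\herr(f)\le\err(f)+\eps$.
\item The average of $|p^\star-f|$ over the examples is at most $140\eps$.
\item $\hSpr(p^\star)\le B$.
\item $J$ is $\Lambda$-Lipschitz.
\end{enumerate}
For (a) use Hoeffding's inequality. For (b) and (c) use Lemma~\ref{lem:witness} and Markov's inequality. For (d), let $H(x)\in\R^D$ list the Hermite basis at $x$. Then $|q(x)|\le\|q\|_2\|H(x)\|$ for every $q$ of degree at most $k$, and $\E\|H(\bx)\|\le\sqrt D$. The Lipschitz constant of $J$ is therefore bounded by a random variable of mean at most $\sqrt D(1+2m/B)$, and Markov's inequality applies again.

Suppose all four events hold. By (a)--(c), $J(p^\star)\le\opt_K+142\eps$. Also $J(0)\le1$. By (d) and Fact~\ref{fact:sgd}, the output satisfies both $J(p)\le\opt_K+143\eps$ and $J(p)\le2$. These give the two claims.
\end{proof}

\section{Rounding to a Boolean function}\label{sec:round}

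A random threshold preserves error and spread on average, but perhaps no single threshold preserves both. We take the most accurate threshold among those of small spread. We then repair its error by using a second threshold on one slab.

\begin{lemma}[One slab suffices]\label{lem:round}
Fix a sample whose examples have distinct first coordinates. Let $p$ have degree at most $k$, and let $W>0$ satisfy $\hSpr(p)\le W$. In time $\poly(D,N,m)$ we can find $g\in\cG$ and a slab $S$ with
\[
\herr(g)\le\herr(p)+1/N,\qquad\hSpr(g)\le4W+\hSpr(\Ind_S).
\]
\end{lemma}

\begin{proof}
For $\theta\in(0,1)$ let $g_\theta=\Ind[p\ge\theta]$. Let $e(\theta)$ be the number of examples it misclassifies, and let $b(\theta)=\hSpr(g_\theta)$. A uniformly random threshold misclassifies $(x,y)$ with probability at most $|p(x)-y|$. It splits a cloud with probability at most the range of $p$ there. Hence
\[
\E_\theta e\le N\herr(p),\qquad\E_\theta b\le W.
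\]

\emph{Choosing two thresholds.} Let $\theta_1$ minimize $e$ subject to $b\le2W$, and put $\Delta=e(\theta_1)-\lceil N\herr(p)\rceil$. If $\Delta\le0$, take $g=g_{\theta_1}$ and $S=\varnothing$. Otherwise $\Delta$ is a positive integer, and $\gain(\theta)=e(\theta_1)-e(\theta)$ has mean at least $\Delta$. Therefore
\[
\E_\theta\bigl[\gain\cdot\Ind[\gain>0]\bigr]\ \ge\ \Delta\ \ge\ \frac\Delta W\,\E_\theta\bigl[b\cdot\Ind[\gain>0]\bigr].
\]
So some $\theta_2$ has positive gain and satisfies $\gain(\theta_2)\ge\Delta\,b(\theta_2)/W$. The choice of $\theta_1$ forces $b(\theta_2)>2W$. For $n=\lfloor b(\theta_2)/W\rfloor$ we obtain
\[
\gain(\theta_2)\ge n\Delta,\qquad b(\theta_2)/n\le2W.
\]

\emph{Choosing the slab.} Go through the examples in order of first coordinate, switching each from $g_{\theta_1}$ to $g_{\theta_2}$. The net number of mistakes saved starts at $0$, changes by at most one per step, and ends at $\gain(\theta_2)$. Cut where it first equals $\Delta,2\Delta,\dots,n\Delta$. This gives $n$ disjoint slabs, and switching on any one of them saves exactly $\Delta$ mistakes. Among the $Nb(\theta_2)$ clouds split by $g_{\theta_2}$, at most $2WN$ have their first point in one of these slabs, say $S$. Let $g$ equal $g_{\theta_2}$ on $S$ and $g_{\theta_1}$ off $S$.

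The function $g$ makes $e(\theta_1)-\Delta=\lceil N\herr(p)\rceil$ mistakes. A cloud split by $g$ is split by $\Ind_S$, or lies off $S$ and is split by $g_{\theta_1}$, or lies in $S$ and is split by $g_{\theta_2}$. Each of the last two cases covers at most $2WN$ clouds. Finally, the thresholds induce only $O(Nm)$ labelings of the sample, so all choices can be made by enumeration.
\end{proof}

\begin{proposition}\label{prop:stable}
In time $\poly(D,1/\eps,\log(1/\delta))$ we can find $g\in\cG$ such that, with probability at least $1-\delta/2$,
\[
\err(g)\le\opt_K+O(\eps),\qquad\Spr_s(g)\le O(KR).
\]
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:program} to $\lceil\log_2(4/\delta)\rceil$ independent samples, and discard the trials with $\hSpr(p)>3B$. First coordinates are almost surely distinct, so we can round the remaining polynomials by Lemma~\ref{lem:round} with $W=3B$. Return the $g$ with the least empirical error on its own sample, or $g=0$ if no trial remains. Except with probability $\delta/4$, some trial meets both bounds of Lemma~\ref{lem:program}. The returned function then has $\herr(g)\le\opt_K+144\eps$.

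By \eqref{eq:patterns}, the events ``$g$ misclassifies the example'' and ``$g$ splits the cloud,'' for $g\in\cG$, each have at most $(Nm+1)^{2D+2}$ traces. So Fact~\ref{fact:vc} lets us choose $N=\poly(D,1/\eps,\log(1/\delta))$ with the following property. Except with probability $\delta/4$, in every trial and for every member of $\cG$, the values $\herr$ and $\hSpr$ are within $\eps$ of $\err$ and $\Spr_s$.

This proves the error bound. For the spread, note that $\Ind_S\in\cG$. Also $\Ind_S\in\mathcal C_2$, since $S$ is bounded by at most two hyperplanes and $4/\sqrt{2\pi}<2$. Lemma~\ref{lem:profile} now gives
\[
\Spr_s(g)\le12B+\Spr_s(\Ind_S)+2\eps\le12B+24R+3\eps=O(KR).\qedhere
\]
\end{proof}

\section{Correcting to a robust classifier}\label{sec:correct}

It remains to turn small spread into small boundary volume. We will prove the following.

\begin{theorem}[Robust agnostic learning]\label{thm:full}
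Let $\mathcal D$ be a distribution on $\R^d\times\{0,1\}$ with first marginal $\gamma$. Let $K\ge1$, $0<r\le1/K$, and $\eps,\delta\in(0,1/4)$. With probability at least $1-\delta$, Algorithm~\ref{alg:full} outputs $h:\R^d\to\{0,1\}$ with
\[
\err(h)\le\opt_K+O(\eps),\qquad\Bdry_r(h)\le O(Kr).
\]
The running time of the algorithm, and the time to evaluate $h$, are at most
\[
(d+1)^{O(k)}\poly\Bigl(\frac1{Kr},\log\frac1\delta\Bigr),\qquad k=O\Bigl(\frac{K^2\log^2(1/\eps)}{\eps^2}\Bigr).
\]
\end{theorem}

For $a\in[0,1]$, let $\psi(a)$ be $s\,\Phi^{-1}(a)$ clipped to $[-8R,8R]$, where $\Phi^{-1}(0)=-\infty$ and $\Phi^{-1}(1)=\infty$. Where $\psi$ is not clipped, its derivative is at most $s/\varphi(8L)$. So $\psi$ is $(1/\kappa)$-Lipschitz.

\begin{algorithm}[H]
\caption{\textsc{CloudLearn}$(K,r,\eps,\delta,\mathcal D)$}\label{alg:full}
\begin{algorithmic}[1]
\State Compute $g\in\cG$ by Proposition~\ref{prop:stable}.
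\State Draw $z_1,\dots,z_M\sim\gamma$, where $M=\poly(D,1/\eps,1/r,\log(1/\delta))$, and define
\[
\hat u(x)=\frac1M\sum_{j=1}^Mg(\rho_sx+sz_j).
\]
\State Tabulate $\psi(0),\psi(1/M),\dots,\psi(1)$ to within $r/2$. Let $\hat v(x)$ be the entry for $\hat u(x)$.
\State For each $t\in\mathcal T=r\mathbb Z\cap(-R,R)$, estimate the mass of $A_t=\{x:|\hat v(x)-t|\le5r\}$ to within $r$, using fresh Gaussian points. Let $t$ have the least estimate.
\State \Return the function
\[
h(x)=\begin{cases}g(x)&\text{if }|\hat v(x)-t|\le2r,\\ \Ind[\hat v(x)>t]&\text{otherwise.}\end{cases}
\]
\end{algorithmic}
\end{algorithm}

\subsection{A substitute for the signed distance}

\begin{lemma}\label{lem:margin}
Let $g$ be any Boolean function, and put $u=T_sg$ and $v=\psi\circ u$. Then:
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item $v$ is $1$-Lipschitz;
\item $\gamma(|v|\le7R)\le2\,\Spr_s(g)$;
\item $\gamma(g=1,\ v\le-R)\le\eps$ and $\gamma(g=0,\ v\ge R)\le\eps$.
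\end{enumerate}
\end{lemma}

\begin{proof}
(i) Fix $x\ne x'$. Put $A=\{z:g(\rho_sx+sz)=1\}$ and $a=\rho_s(x'-x)/s$. Then $u(x)=\gamma(A)$ and
\[
u(x')=\Pr[\bz+a\in A]=\int_Ae^{\langle a,z\rangle-\|a\|^2/2}\,d\gamma(z).
\]
The integrand increases with $\langle a,z\rangle$. So among sets of a given mass, a halfspace with normal $a$ maximizes the integral. Hence $u(x')\le\Phi(\Phi^{-1}(u(x))+\|a\|)$, which gives $v(x')\le v(x)+\|x'-x\|$.

(ii) If $|v(x)|\le7R$, then both $u(x)$ and $1-u(x)$ are at least $\Phi(-7L)\ge L\varphi(8L)\ge\kappa$. An $s$-cloud with center $x$ is then left unsplit with probability
\[
u(x)^m+(1-u(x))^m\le2e^{-\kappa m}\le2e^{-2}<\tfrac12.
\]
Average over the center.

(iii) Let $A=\{g=1,\ v\le-R\}$. On $A$ we have $u\le\Phi(-L)\le e^{-L^2/2}=\eps$. Then
\[
\gamma(A)^2\le\langle\Ind_A,T_s\Ind_A\rangle\le\langle\Ind_A,T_sg\rangle\le\eps\,\gamma(A).
\]
The first step keeps only the constant term of a Hermite sum with nonnegative terms. The second uses $\Ind_A\le g$. Thus $\gamma(A)\le\eps$. Replacing $g$ by $1-g$ negates $v$ and gives the other bound.
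\end{proof}

\subsection{Putting the components together}

\begin{proof}[Proof of Theorem~\ref{thm:full}]
Let $g$ be the function from Step 1, and let $u$ and $v$ be as in Lemma~\ref{lem:margin}.

\emph{The estimates.} For every $x$, the function $z\mapsto g(\rho_sx+sz)$ belongs to $\cG$. By \eqref{eq:patterns} and Fact~\ref{fact:vc}, a polynomial $M$ as in Step 2 makes $\sup_x|\hat u(x)-u(x)|\le\kappa r/2$, except with probability $\delta/4$. Since $\psi$ is $(1/\kappa)$-Lipschitz, we then have
\begin{equation}\label{eq:close}
|\hat v(x)-v(x)|\le r\qquad\text{for every }x\in\R^d.
\end{equation}
The grid $\mathcal T$ has $2\lceil R/r\rceil-1$ elements, which is between $R/r$ and $3/r$. By Hoeffding's inequality, $O(r^{-2}\log(1/(r\delta)))$ points make all estimates in Step 4 accurate, except with probability $\delta/4$. So with probability at least $1-\delta$, these two events and the conclusion of Proposition~\ref{prop:stable} all hold. Assume that they do.

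\emph{Boundary volume.} By \eqref{eq:close} and Lemma~\ref{lem:margin}(i), $|\hat v(x)-\hat v(x')|\le3r$ whenever $\|x-x'\|\le r$. So if $x\notin A_t$, then $\hat v-t$ has constant sign and absolute value greater than $2r$ on the $r$-ball around $x$. Hence $h$ is constant on that ball, and $\Bdry_r(h)\le\gamma(A_t)$.

Every set $A_{t'}$ with $t'\in\mathcal T$ lies in $\{|v|\le7R\}$, and each point belongs to at most $11$ of them. By Lemma~\ref{lem:margin}(ii),
\[
\gamma(A_t)\le2r+\frac1{|\mathcal T|}\sum_{t'\in\mathcal T}\gamma(A_{t'})\le2r+\frac{22r}R\,\Spr_s(g)=O(Kr).
\]

\emph{Error.} Suppose $h(x)\ne g(x)$. By \eqref{eq:close}, $|v(x)-t|>r$ and $h(x)=\Ind[v(x)>t]$. If $|v(x)|\ge R$, then $h(x)=\Ind[v(x)>0]$ because $|t|<R$. Such an $x$ lies in one of the two sets of Lemma~\ref{lem:margin}(iii), whose total mass is at most $2\eps$. For the points with $|v(x)|<R$ there are two cases.
\begin{itemize}[nosep]
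\item If $R=r$, then $t=0$ and so $|v(x)|>R$. There are no such points.
\item If $R=\eps/K$, then by Lemma~\ref{lem:margin}(ii) they have mass at most $2\,\Spr_s(g)=O(KR)=O(\eps)$.
\end{itemize}
In both cases $\err(h)\le\err(g)+\gamma(h\ne g)\le\opt_K+O(\eps)$.

\emph{Running time.} Each step, and each evaluation of $h$, takes time polynomial in $D$, $1/\eps$, $1/r$, and $\log(1/\delta)$. Each of $D$, $1/\eps$, and $K$ is at most $(d+1)^k$, and $1/r=K\cdot1/(Kr)$. This gives the stated bound.
\end{proof}

Dividing $\eps$ by a constant gives error $\opt_K+\eps$. Since $d+1\ge2$, we also have $\poly(1/(Kr))\le(d+1)^{O(1+\log(1/(Kr)))}$. The total time is therefore $(d+1)^{\tilde O(K^2/\eps^2)}\poly(\log(1/\delta))$, which is within the bound of \cite{LMV26} for all $K$, $r$, and $\eps$.

\end{document}
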